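# Bessel models of the Steinberg representation of GSp(4) via measures on the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitale determined when an unramified quadratic twist of the Steinberg representation of $\mathrm{GSp}_4$ over a $p$-adic field has a Bessel model. He proved that the model is unique and decided when the Iwahori-fixed vector is a test vector. We give a short elementary proof of the whole theorem. The Bessel functionals correspond to the torus-equivariant measures of total mass zero on a projective line, and the value of a functional on the Iwahori-fixed vector is the measure of one disc. The same description gives a single formula for the Iwahori-fixed Bessel function on the whole group.

## 1. Introduction

### 1.1. Notation

We work in the setting of [P]. Let $F$ be a non-archimedean local field of characteristic zero, with integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and residue field of order $q$. Let $\psi$ be a character of $F$ of conductor $\mathfrak o$. Characters are smooth but need not be unitary.

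Let $H=\mathrm{GSp}_4(F)$ be the similitude group of the form $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$ on $F^4=\langle e_1,e_2,e_3,e_4\rangle$, and let $\lambda(h)$ be the multiplier of $h\in H$. Let $\mathrm{Sym}$ be the space of symmetric $2\times2$ matrices over $F$. The stabilizer of $W_0=\langle e_1,e_2\rangle$ is $P=UM$, where $U$ and $M$ consist of the matrices
$$
\mathbf n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\ \ (X\in \mathrm{Sym}),\qquad
\mathbf m(g,\lambda)=\begin{pmatrix}g&0\\0&\lambda\,{}^tg^{-1}\end{pmatrix}\ \ (g\in \mathrm{GL}_2(F),\ \lambda\in F^\times).
$$
The Iwahori subgroup $I$ is the stabilizer in $\mathrm{GSp}_4(\mathfrak o)$ of the reduction modulo $\mathfrak p$ of the flag $Fe_2\subset W_0$.

Fix $a,b\in\mathfrak o$ and $c\in\mathfrak o^\times$ with $d=b^2-4ac\ne0$. Put
$$
S=\begin{pmatrix}a&b/2\\ b/2&c\end{pmatrix},\qquad \theta(X)=\psi(\operatorname{tr}SX),\qquad
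\alpha=\begin{pmatrix}b/c&1\\-a/c&0\end{pmatrix},\qquad L=F[\alpha].
$$
If $d$ is not a square, identify $L$ with $F(\sqrt d)$ by $\alpha=\frac{b+\sqrt d}{2c}$. Otherwise identify $L$ with $F\oplus F$ by $\alpha=\big(\frac{b+\sqrt d}{2c},\frac{b-\sqrt d}{2c}\big)$. The norm $N$ of $L/F$ is the determinant.

As in [P], we assume that $d$ generates the discriminant of $L/F$, which in the split case means $d\in\mathfrak o^\times$. The order $\mathfrak o[\alpha]$ has discriminant $d/c^2$, so it is the maximal order $\mathfrak o_L$. Put $\mathfrak P=\mathfrak p\mathfrak o_L=\mathfrak p+\mathfrak p\alpha$.

The torus $T=\{t\in\mathrm{GL}_2(F):{}^ttSt=\det(t)S\}$ equals $L^\times$, and is embedded in $H$ by $t\mapsto\mathbf m(t,\det t)$. Let $\Lambda$ be a character of $L^\times/F^\times$. A *$(\Lambda,\theta)$-Bessel functional* on a representation $\pi$ of $H$ is a linear form $\beta$ such that
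$$
\beta(\pi(t\,\mathbf n(X))v)=\Lambda(t)\theta(X)\beta(v)\qquad(t\in T,\ X\in\mathrm{Sym}).
$$
A *test vector* for $\beta$ is a vector $v$ with $\beta(v)\neq0$. If $\pi$ is irreducible and admissible, its Bessel models correspond to the nonzero Bessel functionals up to scalars. The model attached to $\beta$ consists of the functions $h\mapsto\beta(\pi(h)v)$.

Let $\mathcal F$ be the compact space of flags $(\ell,W)$, where $W\subset F^4$ is a Lagrangian plane and $\ell\subset W$ is a line. Write $C^\infty$ for locally constant functions. By definition, the Steinberg representation is
$$
\mathrm{St}=C^\infty(\mathcal F)\big/\{f_1(\ell)+f_2(W):\ f_1,f_2\text{ locally constant}\}.
$$
Fix an unramified character $\Omega$ of $F^\times$ with $\Omega^2=1$, and let $\pi=\Omega\,\mathrm{St}$. For a compact open set $A\subset\mathcal F$, let $[A]\in\pi$ be the class of its characteristic function. Thus $\pi(h)[A]=\Omega(\lambda(h))[hA]$. It is classical that $\pi$ is irreducible and that $\dim\pi^I=1$; see [BS], [Bo].

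### 1.2. The theorem

Define a character of $\bar T=L^\times/F^\times$ by
$$
\chi=\Lambda\cdot(\Omega\circ N)^{-1}.
$$

**Theorem 1** ([P, Theorem 3.2]).

1. *The space of $(\Lambda,\theta)$-Bessel functionals on $\pi$ is zero if $L$ is a field and $\Lambda=\Omega\circ N$. In every other case it is one-dimensional, so $\pi$ has a unique $(\Lambda,\theta)$-Bessel model.*
2. *Suppose that the model exists. A nonzero $I$-fixed vector is a test vector if and only if both of the following hold:*
   - *(i) $\Lambda$ is trivial on $1+\mathfrak P$;*
   - *(ii) if $L=F\oplus F$ and $\Lambda$ is unramified, then $\Lambda((1,\varpi))\ne\Omega(\varpi)$.*

### 1.3. Previous work

Uniqueness of Bessel functionals goes back to Novodvorsky and Piatetski-Shapiro [NPS], [N]. Prasad and Takloo-Bighash [PT] obtained the existence criterion in part 1. They apply Mackey theory to representations induced from both maximal parabolic subgroups, use their composition series, and reduce to toric functionals on $\mathrm{GL}_2$. Roberts and Schmidt [RS] settled existence and uniqueness for all non-supercuspidal representations. Their tools include twisted Jacquet modules, zeta integrals, and the $\mathrm{GL}_2$ results of Tunnell [Tu] and Waldspurger [Wa]. These results do not include part 2.

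Saha [Sa] found a test vector when $F=\mathbb Q_p$, the prime $p$ is odd and inert in $L$, and $\Lambda$ has conductor $1+\mathfrak P$. Chan and Savin [CS] determined the Iwahori component of the Bessel space when $L$ is a field, $\Lambda$ is unramified and $q$ is odd. Test vectors for other Iwahori-spherical representations are found in [PS], and the analogous problem for $\mathrm{GL}_2$ is treated in [FMP].

The only proof of the whole of Theorem 1 that I know of is Pitale's. It classifies the double cosets $TU\backslash H/I$ and solves the Hecke relations on them. It then checks that the solution is well defined and satisfies all the relations. Finally it proves existence, by an $L^2$ computation for unitary $\Lambda$ and by continuation of Whittaker zeta integrals otherwise. Many of the case checks are deferred to a longer manuscript.

### 1.4. What is new

The contribution of this paper is the proof of Theorem 1 in §2, together with the closed formula of Theorem 5. That formula replaces the tables of [P, Proposition 3.8].

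The proof gives existence, uniqueness and the test vector criterion at once. It starts from the definition of $\mathrm{St}$, and its only tool is uniqueness of Haar measure. It needs no double coset classification, Hecke algebra, composition series, zeta integral or multiplicity one theorem, and it quotes no result on $\mathrm{GL}_2$. It makes no distinction between inert and ramified $L$, unitary and non-unitary $\Lambda$, or odd and even $q$.

The ingredients have precedents, although we prove each of them here.

- Lemma 2 is a version, for the Siegel parabolic, of the Borel–Serre realization of $\mathrm{St}$ on the open Bruhat cell [BS]. See also [LP, §6] and [CS, §5]. Chan and Savin identify the Iwahori-fixed vector in that realization and use it for a branching problem.
- Lemma 3 is the open orbit computation of [PT, §2.1], applied directly to $\mathrm{St}$.
- The dimension count in Lemma 4 is known from [Tu] and [Wa]. In the split case it is Weil's result on homogeneous distributions [We].
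- Restricting measures of mass zero on $\mathbb P^1$ to a torus is a familiar device in the theory of anticyclotomic $p$-adic $L$-functions [BDIS].

We do not revisit the applications to $L$-functions in [P, §§4–5].

## 2. Proof of Theorem 1

We use two elementary facts.

**(E)** *Let $p:Z\to Y$ be a continuous map of profinite spaces. If $f\in C^\infty(Z)$ is constant on the fibres of $p$, then $f=f'\circ p$ for some $f'\in C^\infty(Y)$.*

Indeed, the finitely many level sets of $f$ have disjoint compact images, and these can be enclosed in disjoint compact open sets.

**(H)** *Let $\eta$ be a character of a locally profinite abelian group $G$. A linear form $\nu$ on $C_c^\infty(G)$ satisfies $\nu(\varphi(g^{-1}\,\cdot))=\eta(g)\nu(\varphi)$ for all $g,\varphi$ if and only if it is a multiple of $\varphi\mapsto\int_G\varphi\eta$.*

This is uniqueness of Haar measure, applied to $\varphi\mapsto\nu(\eta^{-1}\varphi)$.

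### Step 1. A model of $\pi$ restricted to $P$

Let $\mathbb P$ be the space of lines in $W_0$. Let $Z\subset\mathcal F$ be the closed set of flags with $W\cap W_0\neq0$.

A Lagrangian $W$ transverse to $W_0$ equals $\mathbf n(X)\langle e_3,e_4\rangle$ for a unique $X\in\mathrm{Sym}$. The symplectic form pairs $W$ perfectly with $W_0$, so the lines $\ell\subset W$ correspond bijectively to the lines $z=\ell^\perp\cap W_0\in\mathbb P$. The coordinates $(X,z)$ identify $\mathcal F\setminus Z$ with $\mathrm{Sym}\times\mathbb P$, and
$$
\mathbf n(Y)(X,z)=(X+Y,z),\qquad \mathbf m(g,\lambda)(X,z)=(\lambda^{-1}gX\,{}^tg,\ gz).\tag{1}
$$

**Lemma 2.** *Extension by zero induces a surjection*
$$
C_c^\infty(\mathrm{Sym}\times\mathbb P)=C_c^\infty(\mathrm{Sym})\otimes C^\infty(\mathbb P)\longrightarrow\mathrm{St}
$$
*with kernel $C_c^\infty(\mathrm{Sym})\otimes 1$.*

*Proof.* Let $f\in C^\infty(\mathcal F)$. On the closed set of flags with $\ell\subset W_0$, consider the function $f(\ell,W)-f(\ell,W_0)$. It depends only on $W$: it vanishes if $W=W_0$, and otherwise $\ell=W\cap W_0$. By (E), it equals $f_2(W)$ for a locally constant function $f_2$ on the space of all Lagrangians.

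On $Z$, the function $f(\ell,W)-f_2(W)$ depends only on $\ell$: it equals $f(\ell,W_0)$ if $\ell\subset W_0$, and otherwise $W=\ell+(\ell^\perp\cap W_0)$. By (E), it equals $f_1(\ell)$ for a locally constant function $f_1$ on the space of all lines. Then $f-f_1-f_2$ vanishes on $Z$, so it has compact support in $\mathcal F\setminus Z$. This proves surjectivity.

Next suppose that a function $f_1(\ell)+f_2(W)$ vanishes on $Z$. For a line $z\subset W_0$ we get $f_1(z)=-f_2(W_0)$. For a line $\ell\not\subset W_0$, take $z=\ell^\perp\cap W_0$; then $f_1(\ell)=-f_2(\ell+z)=f_1(z)$. So $f_1$ is constant, and $f_1+f_2$ depends only on $W$. It therefore lies in $C_c^\infty(\mathrm{Sym})\otimes1$. Conversely, each $\varphi\otimes1$ extends by zero to a locally constant function of $W$, which is zero in $\mathrm{St}$. ∎

### Step 2. Bessel functionals as measures

Identify $L$ with $W_0$ by the $L$-linear map $x\mapsto xe_2$, which sends $1$ to $e_2$ and $\alpha$ to $e_1$. Then $\mathbb P=(L\setminus\{0\})/F^\times$ contains $\bar T$ as an open subset, and $T$ acts by multiplication.

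A *measure* on $\mathbb P$ means a linear form $\mu$ on $C^\infty(\mathbb P)$, with no boundedness condition. We write $\mu(A)=\mu(1_A)$. Let $\mathcal M_\chi$ be the space of measures such that
$$
\mu(\mathbb P)=0,\qquad \mu(tA)=\chi(t)\mu(A)\quad(t\in\bar T,\ A\subset\mathbb P\text{ compact open}).
$$
Let $\mathcal L_0\subset\mathrm{Sym}$ be the lattice of matrices with entries in $\mathfrak o$, and give it Haar measure $1$. Since $a,b,c\in\mathfrak o$, the character $\theta$ is trivial on $\mathcal L_0$.

**Lemma 3.** *The formula*
$$
\beta_\mu(\varphi\otimes\phi)=\mu(\phi)\int_{\mathrm{Sym}}\varphi(X)\theta(X)\,dX\tag{2}
$$
*defines an isomorphism from $\mathcal M_\chi$ onto the space of $(\Lambda,\theta)$-Bessel functionals on $\pi$.*

*Proof.* By (1) and (H), the linear forms on $C_c^\infty(\mathrm{Sym})\otimes C^\infty(\mathbb P)$ that transform under $U$ by $\theta$ are exactly the forms (2), with $\mu$ an arbitrary and uniquely determined measure. By Lemma 2, such a form descends to $\pi$ if and only if $\mu(\mathbb P)=0$.

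For $t\in T$, the map $X\mapsto\det(t)^{-1}tX\,{}^tt$ preserves $\theta$ and has determinant $1$. Hence
$$
\beta_\mu\big(\pi(t)(\varphi\otimes1_A)\big)=\Omega(Nt)\,\mu(tA)\int\varphi\theta .
$$
So $\beta_\mu$ transforms under $T$ by $\Lambda$ if and only if $\mu(tA)=\chi(t)\mu(A)$ for all $t$ and $A$. ∎

### Step 3. The equivariant measures

Let $D$ be the image of $1+\mathfrak P$ in $\bar T$. It is a compact open subgroup, and as a subset of $\mathbb P$ it is the disc
$$
D=\{F(e_2+ye_1):y\in\mathfrak p\}.
$$
Normalize the Haar measure $dt$ on $\bar T$ so that $D$ has volume $1$. By (H), for each $\mu\in\mathcal M_\chi$ there is a constant $\kappa$ such that
$$
\mu(A)=\kappa\int_A\chi(t)\,dt\qquad(A\subset\bar T\text{ compact open}).\tag{3}
$$

**Lemma 4.** *The space $\mathcal M_\chi$ is zero if $L$ is a field and $\chi=1$, and is one-dimensional otherwise. For $0\ne\mu\in\mathcal M_\chi$, we have $\kappa\ne0$ if and only if $\chi\ne1$.*

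*Proof.* If $L$ is a field, then $\mathbb P=\bar T$. So $\mathcal M_\chi$ consists of the measures $\kappa\chi\,dt$ of total mass zero. Since $\int_{\bar T}\chi\,dt=0$ exactly when $\chi\neq1$, both assertions follow.

Let $L=F\oplus F$. The coordinate $(x_1,x_2)\mapsto x_2/x_1$ identifies $\mathbb P$ with $F\cup\{\infty\}$ and $\bar T$ with $F^\times$. The character $\chi$ becomes $\chi_1(x)=\chi((1,x))$. We have
$$
C^\infty(\mathbb P)=\mathbb C\,1\oplus\mathbb C\,1_{\mathfrak o}\oplus C_c^\infty(F^\times).
$$
So a measure of mass zero satisfying (3) is given by an arbitrary pair of numbers $\kappa$ and $\rho=\mu(\mathfrak o)$. It is equivariant on the first and third summands. It therefore lies in $\mathcal M_\chi$ if and only if $\mu(x\mathfrak o)=\chi_1(x)\rho$ for all $x$ in the generating set $\mathfrak o^\times\cup\{\varpi\}$ of $F^\times$. Since $\varpi\mathfrak o=\mathfrak o\setminus\mathfrak o^\times$, these conditions read
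$$
(1-\chi_1(u))\rho=0\quad(u\in\mathfrak o^\times),\qquad (1-\chi_1(\varpi))\rho=\kappa\int_{\mathfrak o^\times}\chi_1\,dt .
$$
If $\chi_1$ is ramified, the integral vanishes, so $\rho=0$ and $\kappa$ is arbitrary. If $\chi_1$ is unramified, then $\rho$ is arbitrary and
$$
(q-1)\kappa=(1-\chi_1(\varpi))\rho .\tag{4}
$$
In both cases the solutions form a line. On this line $\kappa$ vanishes identically if and only if $\chi_1=1$. ∎

Lemmas 3 and 4 prove part 1 of Theorem 1.

### Step 4. The Iwahori-fixed vector

Let a bar denote reduction modulo $\mathfrak p$. The set $\mathcal L_0\times D$ consists of the flags with
$$
\bar W\cap\bar W_0=0\qquad\text{and}\qquad\bar\ell\perp\bar e_2 .
$$
Indeed, the first condition says that $W$ is transverse to $W_0$ with $X$ integral, and the second then says that $\bar z$ is spanned by $\bar e_2$. Both conditions are preserved by $I$. As $\Omega$ is unramified, the vector
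$$
v_0=[\mathcal L_0\times D]
$$
is $I$-fixed. It is nonzero by Lemma 2, because $1_D$ is not constant on $\mathbb P$. So it spans $\pi^I$.

Let $0\ne\mu\in\mathcal M_\chi$. By (2) and (3),
$$
\beta_\mu(v_0)=\mu(D)=\kappa\int_D\chi(t)\,dt .
$$
By Lemma 4, it follows that
$$
v_0\text{ is a test vector}\iff \chi|_{1+\mathfrak P}=1\ \text{ and }\ \chi\ne1 .
$$
The first condition is (i), since $\chi=\Lambda$ on $\mathfrak o_L^\times$. If $L$ is a field, the second condition holds automatically by part 1. If $L$ is split, it fails exactly when $\Lambda$ is unramified and $\Lambda((1,\varpi))=\Omega(\varpi)$. So the second condition is (ii). This completes the proof of Theorem 1. ∎

*Remark.* The hypotheses $\Omega^2=1$ and $\Lambda|_{F^\times}=1$ were used only to make $\chi$ trivial on $F^\times$. The same proof therefore works for any unramified $\Omega$ and any $\Lambda$ with $\Lambda|_{F^\times}=\Omega^2$. For part 1, $\Omega$ may also be ramified.

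## 3. The Bessel function on the whole group

This section is not needed for Theorem 1. It recovers the explicit formulas of [P], and gives a test vector in the cases where $v_0$ is not one.

Fix $0\neq\mu\in\mathcal M_\chi$, as given explicitly in the proof of Lemma 4, and put $B(h)=\beta_\mu(\pi(h)v_0)$. Let
$$
s_1=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}0&0&1&0\\0&1&0&0\\-1&0&0&0\\0&0&0&1\end{pmatrix},
$$
and set $w_0=1$, $w_1=s_2$, $w_2=s_2s_1$, $w_3=s_2s_1s_2$. We use two standard facts of structure theory; see [Ti, §3].

**(a)** Every $I$-orbit of lines, of Lagrangians, or of flags contains exactly one *coordinate* member, meaning one spanned by some of the $e_i$. This is the Iwasawa decomposition combined with the Bruhat decomposition over $\mathfrak o/\mathfrak p$.

**(b)** Every conjugate $I'$ of $I$ by a Weyl group element has the Iwahori factorization $I'=(I'\cap U)(I'\cap M)(I'\cap{}^tU)$.

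The four coordinate Lagrangians are the $w_j^{-1}W_0$. So (a) gives $H=\bigsqcup_{j=0}^3Pw_jI$, and the next formula covers every element of $H$.

**Theorem 5.** *Let $h=\mathbf n(X)\,\mathbf m(g,\lambda)\,w_j\,k$ with $k\in I$, and write*
$$
\lambda^{-1}\,{}^tgSg=\begin{pmatrix}a'&b'/2\\ b'/2&c'\end{pmatrix}.
$$
*If the first $j$ of the numbers $a',b',c'$ lie in $\mathfrak p^{-1}$ and the others lie in $\mathfrak o$, then*
$$
B(h)=(-q)^{-j}\,\theta(X)\,\Omega(\lambda)\,|\lambda^{-1}\det g|^3\,\mu(gD).
$$
*Otherwise $B(h)=0$.*

*Proof.* Let $\mathcal L_j$ be the lattice of matrices $\left(\begin{smallmatrix}x_1&x_2\\x_2&x_3\end{smallmatrix}\right)\in\mathcal L_0$ with $x_i\in\mathfrak p$ for $i\le j$. We first show that
$$
\pi(w_j)v_0=(-1)^j[\mathcal L_j\times D].\tag{5}
$$

Put $I_j=w_jIw_j^{-1}$. This group consists of the elements of $\mathrm{GSp}_4(\mathfrak o)$ whose $(i,i')$ entry lies in $\mathfrak p$ whenever $i$ comes after $i'$ in a certain ordering. For $j=0,1,2,3$ the orderings are
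$$
2134,\qquad 2314,\qquad 3241,\qquad 3421 .
$$
Hence $I_j\cap U=\mathbf n(\mathcal L_j)$, and $I_j\cap M$ consists of the $\mathbf m(g,\lambda)$ with $g\in\mathrm{GL}_2(\mathfrak o)$, $g_{12}\in\mathfrak p$ and $\lambda\in\mathfrak o^\times$. The flag $x_0=(Fe_3,\langle e_3,e_4\rangle)$ has coordinates $(0,Fe_2)$ and is fixed by ${}^tU$. So (b) and (1) give $I_jx_0=\mathcal L_j\times D$. In particular $v_0=[Ix_0]$.

Each coordinate line, and each coordinate Lagrangian, belongs to exactly two coordinate flags $x,x'$, and these differ by a reflection. By (a), $Ix\sqcup Ix'$ is the full preimage in $\mathcal F$ of an $I$-orbit of lines or of Lagrangians. Hence $[Ix']=-[Ix]$. Such steps connect all eight coordinate flags, so $[Iwx_0]=\operatorname{sgn}(w)v_0$ for every Weyl group element $w$. Therefore
$$
\pi(w_j)v_0=(-1)^j\pi(w_j)[Iw_j^{-1}x_0]=(-1)^j[I_jx_0],
$$
which is (5).

Now put $\mathcal L=\lambda^{-1}g\mathcal L_j\,{}^tg$, a lattice of volume $q^{-j}|\lambda^{-1}\det g|^3$. By (5), (1) and (2),
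$$
B(h)=(-1)^j\,\theta(X)\,\Omega(\lambda)\,\mu(gD)\int_{\mathcal L}\theta(Y)\,dY .
$$
The integral is the volume of $\mathcal L$ if $\theta$ is trivial on $\mathcal L$, and is zero otherwise. Triviality means that $\psi(a'x_1+b'x_2+c'x_3)=1$ on $\mathcal L_j$, which is the stated condition. ∎

### The tabulated values

Put
$$
h(l,m)=\operatorname{diag}(\varpi^{2m+l},\varpi^{m+l},1,\varpi^m),\qquad \gamma_r=\begin{pmatrix}0&1\\1&r\end{pmatrix}.
$$
Pitale tabulates $B$ at the elements $h(l,m)\,\mathbf m(\gamma,1)\,w_j$, with $l\in\mathbb Z$ and $(m,\gamma)$ as in the table below. If $L$ is ramified, $r_0\in\mathfrak o$ lifts the double root of $a+br+cr^2$ modulo $\mathfrak p$. If $L$ is split, $r_\pm=(-b\pm\sqrt d)/(2c)$.

Let $D_0\subset\bar T$ be the image of $\mathfrak o_L^\times$. For $m\ge1$, let $D_m=\{F(1+y\alpha):y\in\mathfrak p^m\}$ be the image of $1+\mathfrak P^m$, which has volume $q^{1-m}$. If $L$ is ramified, $D_0$ has volume $q$. Let $m_0$ be the least $m\geq 0$ such that $\Lambda$ is trivial on $D_m$. Put $\delta_m=1$ if $m\ge m_0$, and $\delta_m=0$ otherwise.

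Apply Theorem 5 with $g=\varpi^{m+l}\operatorname{diag}(\varpi^m,1)\gamma$ and $\lambda=\varpi^{2m+l}$. It gives
$$
B\big(h(l,m)\,\mathbf m(\gamma,1)\,w_j\big)=(-q)^{-j}\,\Omega(\varpi)^l\,q^{-3(l+m)}\,\mu(gD)
$$
if $l\ge0$, or if $l=-1$ and $j\ge j_0$. In all other cases the value is $0$. The data are as follows.

| Case | $\gamma$ | $\varpi^{-l}(a',b',c')$ | $j_0$ | $gD$ | $\mu(gD)$ |
|---|---|---|---|---|---|
| $m\ge0$ | $1$ | $(a\varpi^{2m},b\varpi^m,c)$ | $3$ | $D_{m+1}$ | $\kappa q^{-m}\delta_{m+1}$ |
| $m\ge1$ | $\gamma_0$ | $(c,b\varpi^m,a\varpi^{2m})$ | $1$ | $\mathbb P\setminus D_m$ | $-\kappa q^{1-m}\delta_m$ |
| $m=0$, $L$ ramified | $\gamma_{r_0}$ | in $\{c\}\times\mathfrak p\times\mathfrak p$ | $1$ | $\mathbb P\setminus D_0$ | $-\kappa q\,\delta_0$ |
| $m=0$, $L$ split | $\gamma_{r_+}$ | $(c,\sqrt d,0)$ | $2$ | $\mathfrak p$ | $\chi_1(\varpi)\rho$ |
| $m=0$, $L$ split | $\gamma_{r_-}$ | $(c,-\sqrt d,0)$ | $2$ | $\mathbb P\setminus\mathfrak o$ | $-\rho$ |

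For the last three rows, note that $\gamma_rD=\{F(\alpha+r+y):y\in\mathfrak p\}$, and that ${}^t\gamma_rS\gamma_r$ has coefficients $(c,\ b+2cr,\ a+br+cr^2)$.

Together with (4), these are the values in [P, Proposition 3.8], up to one misprint. The values printed for $r_+$ in item iv) f) there are those for $r_-$. This can also be seen from item iv) d) and the formula in [P] for the sum of the two values.

Finally, the table supplies a test vector whenever $v_0$ is not one. If $m_0\ge2$, the first row shows that $\pi(h(0,m_0-1))v_0$ is a test vector. If $L$ is split and $\chi=1$, the last row shows that $\pi(\mathbf m(\gamma_{r_-},1))v_0$ is a test vector.

## References

Numbered statements and sections of [CS], [P] and [PT] refer to the arXiv versions.

[BDIS] M. Bertolini, H. Darmon, A. Iovita, M. Spiess, *Teitelbaum's exceptional zero conjecture in the anticyclotomic setting*, Amer. J. Math. 124 (2002).

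[Bo] A. Borel, *Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup*, Invent. Math. 35 (1976).

[BS] A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976).

[CS] K. Y. Chan, G. Savin, *Iwahori component of Bessel model spaces*, arXiv:1806.04125.

[FMP] D. File, K. Martin, A. Pitale, *Test vectors and central L-values for GL(2)*, Algebra Number Theory 11 (2017).

[LP] D. Liu, D. Prasad, *Restricting representations of finite and p-adic reductive groups to unipotent subgroups*, arXiv:2611.39867.

[N] M. Novodvorsky, *On uniqueness theorems for generalized Bessel models*, Math. USSR Sb. 19 (1973).

[NPS] M. Novodvorsky, I. Piatetski-Shapiro, *Generalized Bessel models for the symplectic group of rank 2*, Math. USSR Sb. 19 (1973).

[P] A. Pitale, *Steinberg representation of GSp(4): Bessel models and integral representation of L-functions*, Pacific J. Math. 250 (2011); arXiv:0909.4273.

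[PS] A. Pitale, R. Schmidt, *Bessel models for GSp(4): Siegel vectors of square-free level*, arXiv:1207.3119.

[PT] D. Prasad, R. Takloo-Bighash, *Bessel models for GSp(4)*, J. Reine Angew. Math. 655 (2011); arXiv:0712.2092.

[RS] B. Roberts, R. Schmidt, *Some results on Bessel functionals for GSp(4)*, Doc. Math. 21 (2016); arXiv:1501.00221.

[Sa] A. Saha, *L-functions for holomorphic forms on GSp(4) × GL(2) and their special values*, Int. Math. Res. Not. 2009, no. 10.

[Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, part 1 (1979).

[Tu] J. Tunnell, *Local ε-factors and characters of GL(2)*, Amer. J. Math. 105 (1983).

[Wa] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions L automorphes en leur centre de symétrie*, Compositio Math. 54 (1985).

[We] A. Weil, *Fonction zêta et distributions*, Séminaire Bourbaki, exposé 312 (1966).
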